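\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vh}{\mathbf{h}}

\begin{document}

\title{A size limit for stable chimeras in networks of planar oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a chimera state of two coupled populations of $N$ identical oscillators, one population is synchronized and the other is not. For sinusoidally coupled phase oscillators this state is only neutrally stable, but numerical studies have found it to be attracting for Stuart-Landau oscillators. We determine its stability analytically, with estimates uniform in $N$, when the amplitudes relax at a large rate of order $1/\epsilon$. Wherever the reduced phase model has a linearly stable stationary chimera, we prove that the Stuart-Landau network has a chimera for all $N\geq N_0$. It is exponentially stable if $N\leq c_1/\epsilon$, and we find its small Floquet exponents in closed form to leading order. It is unstable if $N\geq c_2/\epsilon$, with a growth rate that is exponentially small in $1/\epsilon$.
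\end{abstract}

\maketitle

Networks of identical oscillators can split into a synchronized and a desynchronized part, forming a ``chimera''~\cite{kb02,as04}. The simplest setting is a pair of populations of phase oscillators, which Abrams et al.~\cite{amsw08} reduced to a planar system with the ansatz of Ott and Antonsen~\cite{oa08}. A stable fixed point of that system is not an attractor of the network. Each population has $N-3$ constants of motion~\cite{ws94,mms09}, and those of the incoherent population give neutral directions~\cite{pr08}.

Laing~\cite{lai10} replaced the phase oscillators by Stuart-Landau oscillators. He derived a self-consistency equation for the chimera, solved it numerically, and observed in simulations that the chimera had become attracting. He later computed its spectrum for infinite $N$~\cite{lai19}, by discretizing the continuum equations of Clusella and Politi~\cite{cp19} with a small added diffusion. Lee and Krischer~\cite{lk21} computed Lyapunov spectra for finite $N$ and also concluded that amplitude variations make the chimera attracting. For the formerly neutral directions all of this evidence is numerical.

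Perturbations of the constants of motion have been studied in other networks~\cite{wsw97,vrp16,rzp23}. In particular, Ronge, Zaks and Pereira~\cite{rzp23} showed that a splay state is a fixed point of the averaged dynamics, whose hyperbolicity must be decided case by case. Here that is delicate, because splay states of analytic systems have many exponentially small exponents~\cite{otp14}. In this paper we prove that the chimera exists, that it is attracting up to a network size proportional to the amplitude relaxation rate, and that it is unstable for networks much larger than this. The instability is found from an inner equation at a singularity in complex time, a technique taken from asymptotics beyond all orders~\cite{ks91}. No numerical computation is used.

We study the model of~\cite{lai10},
\begin{equation}
\frac{dX_j}{dt}=i\omega X_j+\epsilon^{-1}\{1-(1+i\delta\epsilon)|X_j|^2\}X_j+H,\qquad X_j\in\mathbb C, \label{model}
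\end{equation}
where $H=H_1$ in population one ($1\le j\le N$) and $H=H_2$ in population two ($N<j\le 2N$). With $Z_1,Z_2$ the population means,
\begin{equation}
H_1=e^{-i\alpha}(\mu Z_1+\nu Z_2),\qquad H_2=e^{-i\alpha}(\mu Z_2+\nu Z_1). \label{fields}
\end{equation}
We fix $\mu,\nu>0$, $\delta\in\mathbb R$ and $\beta=\pi/2-\alpha\in(0,\pi/2)$. In a rotating frame Eq.~(\ref{model}) reads $\dot X=F(X)+H$, where $F(X)=iwX+\epsilon^{-1}\gamma(1-|X|^2)X$, $\gamma=1+i\epsilon\delta$, and $w$ depends on the speed of the frame. For $X=re^{i\theta}$,
\begin{equation}
\dot r=\epsilon^{-1}(1-r^2)r+\re(He^{-i\theta}),\qquad
\dot\theta=w+\delta(1-r^2)+r^{-1}\im(He^{-i\theta}). \label{polar}
\end{equation}
By $\epsilon=0$ we mean the phase model with $r=1$. Its Ott-Antonsen equations, for $Z_1=a$ and $Z_2=e^{i\Theta}$, are
\begin{equation}
\dot a=iwa+\tfrac12(H_1-\bar H_1a^2),\qquad \dot\Theta=w+\im(H_2e^{-i\Theta}). \label{oa}
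\end{equation}
Putting $a=\rho e^{i(\Theta+\chi)}$ and $E=e^{i\beta}(\mu\rho+\nu e^{-i\chi})$ gives the planar system of~\cite{amsw08},
\begin{equation}
\dot\rho=\frac{1-\rho^2}{2}\im E,\qquad
\dot\chi=\mu\cos\beta+\nu\rho\cos(\beta+\chi)-\frac{1+\rho^2}{2\rho}\re E. \label{planar}
\end{equation}

We first state the result. From now on $(\rho,\chi)$ is a fixed point of~(\ref{planar}) with $0<\rho<1$, and subscripts $r,i$ denote real and imaginary parts. Define
\begin{gather}
b=\frac{2\rho^2}{1-\rho^2},\quad s=\sin^2\beta,\quad p=(\tfrac12+bs)(1+i\tan\beta),\quad
\Omega_0=\frac{\mu(1-\rho^2)\cos\beta}{1+2bs}, \label{defs}\\
T=[1-b+2b(b+2)s]\tan\beta,\qquad
\Delta=\frac{\frac14-bs\,[\,b+\frac52-2s(b^2+2b+2)]}{1-s}, \label{TD}
\end{gather}
and, for $m\ge2$,
\begin{gather}
\Lambda_m=-\frac m4\,\Omega_0^2(1-\rho^2)\rho^{2m-2}\,\frac{U_m}{W_m},\qquad W_m=m^2-\Delta+imT, \label{Lam}\\
U_m=2p(m^2-1)+(m-1)(bp_r-|p|^2)+(m+b+1)(1-\Delta+iT). \nonumber
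\end{gather}

\begin{theorem}
Suppose that both eigenvalues of~(\ref{planar}) at $(\rho,\chi)$ have negative real part. There are positive constants $N_0,\epsilon_0,c_1,\dots,c_4$ such that the following hold for all $N\ge N_0$ and $0<\epsilon\le\epsilon_0$.

(a) In a suitable rotating frame Eq.~(\ref{model}) has a chimera solution
\begin{equation}
X_j(t)=X(\Omega t+2\pi j/N),\qquad X_{N+j}(t)=Y(\Omega t),\qquad 1\le j\le N, \label{wave}
\end{equation}
where $X$ has period $2\pi$ and $Y$ has period $2\pi/N$. As $\epsilon\to0$ and $N\to\infty$, in any manner, $\Omega\to\Omega_0$, $Y\to e^{-i\chi}$, and $X(\psi)\to X^0(\psi)=(e^{i\psi}+\rho)/(1+\rho e^{i\psi})$ in $C^1$.

(b) If $\epsilon N\le c_1$, the chimera is exponentially stable in $\mathbb C^{2N}$, up to time translation and rotation. The $N-3$ Floquet exponents that replace the neutral ones are
\begin{equation}
\epsilon\,(\Lambda_m+\bar\Lambda_{N-m})(1+o(1)),\qquad 2\le m\le N-2, \label{main}
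\end{equation}
where $o(1)\to0$ uniformly in $m$ as $N\to\infty$ and $\epsilon N\to0$.

(c) If $\epsilon N\ge c_2$, the chimera is unstable. The largest real part of a Floquet exponent lies between $e^{-c_3/\epsilon}$ and $e^{-c_4/\epsilon}$.
\end{theorem}

In~(\ref{wave}) the phases of population one are always distinct, and each gains one turn on population two in time $2\pi/\Omega$. The hypothesis covers the whole region of stable stationary chimeras of~\cite{amsw08}. It includes the values $\mu=0.6$, $\nu=0.4$, $\beta=0.08$ of~\cite{lai10}, where $\rho\approx0.70$. Below, $c$ and $C$ are positive constants independent of $\epsilon$, $N$ and $m$.

We begin with the limit $\epsilon=0$. At the fixed point $E$ equals a real number $K$. It is nonzero, since $E=0$ would give $\dot\chi=\mu(1-\rho^2)\cos\beta$. Let $p$ stand for $\mu\rho e^{i\beta}/K$. Then $\nu e^{i(\beta-\chi)}=K(1-p)$ and $\nu e^{i(\beta+\chi)}=K(e^{2i\beta}-p)$, and $\dot\chi=0$ becomes $p_r=\frac12+bs$, in agreement with~(\ref{defs}). Hence $K>0$ and $\Omega_0=K(1-\rho^2)/(2\rho)$. In the frame $w=(b+1)\Omega_0=(K^2+\Omega_0^2)^{1/2}$, Eq.~(\ref{oa}) has the steady state $a=\rho$, $\Theta=-\chi$, $H_1=-iK$. A phase oscillator in this field follows $X^0(\Omega_0t)$.

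We shall need the linear response of this state when a small term $\rho J$ is added to $Z_1$. Write the perturbed $\rho,\chi,E$ as $\rho(1+x)$, $\chi+y$, $K(1+k+il)$. With time in units of $1/\Omega_0$,
\[
k+il=p(x+iy+J)-iy,\qquad x'=l,\qquad y'=x+\re[f(x+iy+J)],
\]
where $f=be^{2i\beta}-(2b+1)p$. Thus $f_r=-\frac12-(2b+3)bs$ and $f_i=(b+f_r)\tan\beta$. The trace $p_i-f_i$ and the determinant $(1-p_r)(1+f_r)-p_if_i$ are the numbers $T$ and $\Delta$ of~(\ref{TD}), so the hypothesis is $T<0<\Delta$.

Now complexify, taking $J\propto e^{im\Omega_0t}$ and $\bar J=0$. Cramer's rule gives
\[
x=-\frac{J}{2W_m}[(m-1)p+1-\Delta+iT],\qquad
k=\frac{J}{2W_m}[(m^2-1)p-(m-1)(|p|^2+ibp_i)],
\]
so $k-(m+b+1)x=JU_m/(2W_m)$. The perturbations of $H_1$ and $\bar H_1$ are $h=-iK(k+il+iy_a)$ and $h^*=iK(k-il-iy_a)$, where $y_a$ is the perturbation of $\arg a$. By~(\ref{oa}), $l=imx$ and $imy_a=x-(b+1)k$. Substituting,
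\begin{equation}
[2m\Omega_0(m\Omega_0+w)+K^2]\,h-K^2h^*=-iK\Omega_0^2(m^2-1)\,J\,U_m/W_m. \label{resp}
\end{equation}

\begin{lemma}\label{sign}
We have $\beta<\pi/10$. For all $m\ge2$, $\re\Lambda_m\le-cm\rho^{2m}$ and $|\Lambda_m|\le Cm\rho^{2m}$. As $m\to\infty$, $\Lambda_m\sim-\mu e^{i\beta}\Omega_0^3K^{-2}m\rho^{2m}$.
\end{lemma}

\pf The condition $T<0$ says $2b(b+2)s<b-1$. So $b>1$, $bs<\frac12$, and $s<\frac1{14}<\sin^2\frac\pi{10}$, because $b^2-5b+7>0$. It has three further consequences. First, $2s(b^2+2b+2)<b$, so $\Delta<\frac13$. Second, $bp_r-|p|^2=p_r(b-\frac12-2bs)/(1-s)>0$. Third, $-T\tan\beta<b(1-s)\tan^2\beta=bs<\frac12$. Hence each of the three terms of
\begin{align*}
\re(U_m\bar W_m)={}&2p_r(m^2-1)(m^2-\Delta+mT\tan\beta)+(m-1)(bp_r-|p|^2)(m^2-\Delta)\\
&+(m+b+1)[(1-\Delta)(m^2-\Delta)+mT^2]
\end{align*}
is positive. The rest follows from $U_m/W_m\to2p$. \epf

We now turn to $\epsilon\neq0$. Solutions of the form~(\ref{wave}) are discrete rotating waves~\cite{agm91}. They satisfy
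\begin{equation}
\Omega X_\psi=F(X)+H_1,\qquad \Omega Y_\psi=F(Y)+H_2,\qquad Z_1=\Pi X,\quad Z_2=Y, \label{sc}
\end{equation}
where $\Pi$ keeps the harmonics divisible by $N$. We allow $N=\infty$, with $\Pi$ the mean $\langle\cdot\rangle$ and $Y$ constant. This case is the self-consistency problem of~\cite{lai10}.

For $g=\sum g_ne^{in\psi}$ let $\|g\|_\sigma=\sum|g_n|e^{\sigma|n|}$, a Banach algebra norm, and fix $\sigma=0.9\log(1/\rho)$. We write $g^*$ for the analytic continuation of $\bar g$ from real $\psi$. A perturbation of $X$ and its conjugate form a vector in $\mathbb C^2$, and the dot product is bilinear. Let $L=\Omega\partial_\psi-DF(X)$.

\begin{lemma}\label{exist}
For $N_0\le N\le\infty$ and $0\le\epsilon\le\epsilon_0$, Eq.~(\ref{sc}) has a solution as in Theorem 1(a). For $\epsilon>0$,
\begin{equation}
(\lambda+L)^{-1}\vh=\ve\,(\lambda-\ell+\Omega\partial_\psi)^{-1}(\vq\cdot\vh)+\tilde\ve\,(\lambda-\tilde\ell+\Omega\partial_\psi)^{-1}(\tilde\vq\cdot\vh), \label{floq}
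\end{equation}
with real exponents $\ell$ and $\tilde\ell=-2/\epsilon+O(1)$, and with vectors bounded in $\|\cdot\|_\sigma$. The same holds for $Y$, with $2\pi/N$-periodic vectors and a slow exponent tending to $\ell_Y=-\Omega_0(1+2b)\tan\beta<0$. The functions $X,\ve,\vq$ are within $O(\epsilon)$ of their values at $\epsilon=0$ in $\|\cdot\|_\sigma$, and within $O(e^{-\sigma N})$ of their values at $N=\infty$ in $\|\cdot\|_0$. If $\circ$ denotes deletion of the harmonics $n\equiv0,\pm1\pmod N$, then
\begin{equation}
\|\vq^\circ\|_\sigma\le C\epsilon,\qquad \|(\vq-\vq|_{N=\infty})^\circ\|_0\le C\epsilon\rho^{4N/5},\qquad |\ell|\le C\epsilon\rho^{3N/2}. \label{fine}
\end{equation}
\end{lemma}

\pf Write each radius as $1+\epsilon g$. Its equation becomes
\[
g=(2+\epsilon\Omega\partial_\psi)^{-1}[\re(He^{-i\theta})-3\epsilon g^2-\epsilon^2g^3].
\]
The operators $(2\pm\epsilon\Omega\partial_\psi)^{-1}$ and their $\Omega$-derivatives are bounded uniformly in $\epsilon$. So the radii are determined from the phases by contraction, and they change the phase equations by terms of size and Lipschitz constant $O(\epsilon)$. The remaining unknowns are $\Omega$, $w$, and the periodic functions $\theta-\psi$ and $\Theta=\arg Y$. We fix the means of these functions and measure them by the norms of their derivatives.

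At $\epsilon=0$, $N=\infty$ the linearization about $X^0$ is Fredholm of index zero, because $\partial_\psi$ has a compact inverse on functions of mean zero. Consider an element of its kernel. Write its phase component as $\theta_\psi g$, and the changes in $\Omega,w,H_1$ as $\Omega_1,w_1,h$. Then
\[
\Omega_0g_\psi+\Omega_1=[w_1+\im(he^{-i\theta})]/\theta_\psi .
\]
The right side is a trigonometric polynomial of degree one, so $g$ is too. The perturbation is therefore tangent to the family $(e^{i(\psi+\psi_0)}+a)/(1+\bar ae^{i(\psi+\psi_0)})$, whose mean is $a$, and it gives a steady solution of the linearization of~(\ref{planar}). Since $\Delta\ne0$ and the means are fixed, it vanishes. Hence the linearization is invertible.

For finite $N$, the nonconstant harmonics of $\Pi X$ and $\Theta$ have norm at most $1/N$ times that of their derivatives. The linearization is thus within $O(1/N)$ of the direct sum of the previous one and of $\Omega_0\partial_\psi$ acting on the nonconstant part of $\Theta$. It is uniformly invertible, and contraction gives the solution. This works for any fixed weight in $[0,\log(1/\rho))$. The $N=\infty$ solution satisfies the equations for finite $N$ up to $\|\Pi X-\langle X\rangle\|_0=O(e^{-\sigma N})$, which gives the comparison between the two.

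In the coordinates $(\theta,r)$ the variational equation of one oscillator has bounded coefficients $a_{jk}$, plus $-2/\epsilon$ in the radial diagonal entry. The directions $(1,\epsilon g_1)$ and $(\epsilon g_2,1)$ are invariant if the Riccati equations
\[
(2+\epsilon\Omega\partial_\psi)g_1=a_{21}+O(\epsilon),\qquad (2-\epsilon\Omega\partial_\psi)g_2=-a_{12}+O(\epsilon)
\]
hold, and these are again solved by contraction. On each direction the equation is scalar, and a periodic integrating factor replaces its coefficient by the mean, $\ell$ or $\tilde\ell$. This gives the basis $\ve,\tilde\ve$, its dual $\vq,\tilde\vq$, Eq.~(\ref{floq}) and the stated comparisons. We scale $\ve$ so that its $\theta$-component has mean one. For $Y$ the slow exponent tends to $-\re(H_2e^{-i\Theta})=-\mu\sin\beta-\nu\rho\sin(\beta+\chi)=\ell_Y$.

It remains to prove~(\ref{fine}). Differentiating~(\ref{sc}) and pairing with $\vq$ gives
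\[
-\ell\,\langle\vq\cdot(X,X^*)_\psi\rangle=\langle\vq\cdot(H_1,H_1^*)_\psi\rangle .
\]
The mean on the left is close to one. Only nonzero multiples of $N$ contribute on the right, so $|\ell|\le CNe^{-2\sigma N}$.

At $\epsilon=0$ the flow of the forced phase equation consists of M\"obius maps~\cite{mms09}. The map over one forcing period $2\pi/N$ permutes the $N$ points $X(2\pi j/N)$ in cyclic order, so it is conjugate to rotation by $2\pi/N$. All solutions therefore have the form $\mathcal M_\psi(e^{i(\psi+\psi_0)})$, where $\mathcal M_\psi$ is a M\"obius map of period $2\pi/N$ in $\psi$. Thus $\ell=0$. The components of $\vq$ are multiples of $e^{\mp i\theta}/|\mathcal M_\psi'|$, and these are combinations of $1,e^{\pm i\psi}$ with $2\pi/N$-periodic coefficients. So $\vq^\circ=0$ at $\epsilon=0$, which proves the first bound in~(\ref{fine}).

For the other two we interpolate. The equations above depend analytically on $\epsilon$ except through $(2\pm\epsilon\Omega\partial_\psi)^{-1}$. These operators can be expanded to any finite order on functions that are bounded with a slightly larger weight. A formal series in $\epsilon$ is therefore determined term by term by the same uniformly invertible operators, and the contraction estimates turn its residual into an error bound. Hence $\ell$ and $\vq$ are polynomials in $\epsilon$ of degree nine plus $O(\epsilon^{10})$, uniformly in $N$.

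Suppose such a quantity vanishes at $\epsilon=0$ and is bounded by a small number $d$ on $[0,\epsilon_0]$. On $[0,d^{1/10}]$ its polynomial part is $O(d)$, and hence $O(\epsilon d^{9/10})$ by equivalence of norms on polynomials of degree nine. The remainder obeys the same bound there, and for $\epsilon>d^{1/10}$ the bound is trivial. Taking $d=Ce^{-\sigma N}$ and $d=CNe^{-2\sigma N}$ completes the proof. \epf

This proves part (a), and we next locate the Floquet exponents. Perturbations of population two with zero sum leave the fields unchanged, and they decay because $\ell_Y<0$. For the others, consider the linearized flow over time $2\pi/(N\Omega)$ followed by a cyclic relabelling. Its $N$th power is the monodromy map. Its eigenvectors correspond to perturbations $e^{\lambda t}\mathbf x(\Omega t+2\pi j/N)$ of population one and $e^{\lambda t}\mathbf y(\Omega t)$ of population two, where $\mathbf x,\mathbf y$ have periods $2\pi$ and $2\pi/N$ and
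\begin{equation}
(\lambda+L)\mathbf x=\vh_1,\qquad(\lambda+L_Y)\mathbf y=\vh_2,\qquad \vh=(\vh_1,\vh_2)=\mathcal C(\Pi\mathbf x,\mathbf y). \label{eig}
\end{equation}
Here $L_Y=\Omega\partial_\psi-DF(Y)$, and $\mathcal C$ is the constant matrix given by~(\ref{fields}) and its conjugate. The eigenvalue $\lambda$ is defined modulo $iN\Omega$, and the Floquet exponent is $\lambda$ modulo $i\Omega$. Choose $c_0>0$ so that $\ell_Y$ and the eigenvalues of~(\ref{planar}) have real parts below $-2c_0$.

\begin{lemma}\label{loc}
For large $N$ and small $\epsilon$, the eigenvalues with $\re\lambda\ge-c_0$ are, up to conjugation, a double zero due to the two symmetries and one simple eigenvalue $\lambda_m$ for each $2\le m\le N/2$. They satisfy
\begin{equation}
\lambda_m-im\Omega=\ell+\sum_{n,n'\in N\mathbb Z}\vq_{-m-n}\cdot\Gamma_{nn'}\,\ve_{m+n'}, \label{shift}
\end{equation}
where $\Gamma_{nn'}=\delta_{nn'}\,\mu\operatorname{diag}(e^{-i\alpha},e^{i\alpha})+O(1/m)$ uniformly. For fixed $m$, as $\epsilon\to0$ and $N\to\infty$, $\Gamma_{00}(\rho J,0)$ tends to the response $(h,h^*)$ in Eq.~(\ref{resp}).
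\end{lemma}

\pf Since $r=1+O(\epsilon)$, the symmetric part of $DF$ is bounded above, and so $\re\lambda<C$. It suffices to study the rectangles $-c_0\le\re\lambda\le C$, $|\im\lambda-m\Omega|\le3\Omega/4$, for $0\le m\le N/2$. In the $m$th rectangle only the harmonic $-m$ in the first term of~(\ref{floq}) can be resonant. Let $G_m(\lambda)$ be the map $\vh\mapsto(\Pi\mathbf x,\mathbf y)$ with that harmonic omitted, and let $z$ be the coefficient of $\ve e^{-im\psi}$ in $\mathbf x$. Then~(\ref{eig}) is equivalent to
\begin{equation}
(\lambda-\ell-im\Omega)z=\langle e^{im\psi}\vq\cdot\vh_1\rangle,\qquad
(1-\mathcal CG_m)\vh=z\,\mathcal C\big(\Pi(\ve e^{-im\psi}),0\big). \label{border}
\end{equation}

The entry of $G_m$ from harmonic $n'$ to harmonic $n$ consists of sums like $\sum_j\ve_{n-j}\vq_{j-n'}^{\sf T}/(\lambda-\ell+ij\Omega)$, in which every denominator has modulus at least $c(1+|j+m|)$. We have $1+|n+m|\le(1+|j+m|)(1+|n-j|)$, and similarly for $n'$. Since the Fourier coefficients decay exponentially, the entry is at most
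\[
Ce^{-c|n-n'|}/(1+\max\{|n+m|,|n'+m|\}).
\]
Thus in $\|\cdot\|_0$ the operator $G_m$ is $O(1/(1+m))$, and it is $O(1/N)$ if the entry $n=n'=0$ is removed. For $m$ larger than some constant we can eliminate $\vh$ from~(\ref{border}). This gives~(\ref{shift}), with $\Gamma$ the population-one block of $(1-\mathcal CG_m)^{-1}\mathcal C$. The sum is $O(e^{-2\sigma m})$ on the rectangle, so Rouch\'e's theorem gives exactly one root.

For the finitely many remaining $m$, eliminate only the nonconstant harmonics of $\vh$. What is left is a $5\times5$ system, which converges uniformly to the one for $\epsilon=0$, $N=\infty$. In that limit $\ve=(X^0,X^{0*})_\psi$ and $\vq=(Q^{0*},Q^0)$, where
\[
Q^0=i(e^{i\psi}+\rho)^2e^{-i\psi}/[2(1-\rho^2)].
\]
Eq.~(\ref{floq}) then shows that a constant $\vh_1=(h,h^*)$ changes $Z_1$ by $(h-\rho^2h^*)/[2(\lambda-i\Omega_0)]$, exactly as in the linearization of~(\ref{oa}). This identifies the limit of $\Gamma_{00}$.

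By Schur's formula, the limiting determinant is $\lambda-im\Omega_0$ times the ratio of the characteristic polynomials of~(\ref{oa}) with and without feedback through the fields:
\[
(\lambda-im\Omega_0)\,\frac{\lambda(\lambda^2-T\Omega_0\lambda+\Delta\Omega_0^2)}{(\lambda^2+\Omega_0^2)(\lambda-\ell_Y)} .
\]
By Hurwitz's theorem the rectangle contains two roots if $m=0$, none if $m=1$, and one if $m\ge2$. In the last case the ratio is the limit of $\det(1-\mathcal CG_m)$ and has no zero, so~(\ref{shift}) holds again. For $m=0$ the symmetries supply two independent solutions at $\lambda=0$. These account for both roots and exclude a Jordan block. \epf

The signs of the exponents now depend on Fourier coefficients of the $N=\infty$ solution. For it $\ell=0$, $\ve=(X,X^*)_\psi$, and $\vq=(Q^*,Q)$ is the phase response curve of one oscillator in the constant field $H_1$. After a rotation through an angle $O(\epsilon)$ we have $H_1=-iK$, where $K$, $w$ and $\Omega$ are within $O(\epsilon)$ of their earlier values. Introduce $V$, $u$ and $R$ by
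\[
V=1/X=iK\epsilon u,\qquad X^*=V+iK\epsilon R .
\]
The oscillator equation and its conjugate become
\begin{equation}
\dot V=-iwV+iK(V^2+\gamma R),\qquad \epsilon\dot R=1-V^2-2R-i\epsilon wR-\bar\gamma R^2/u. \label{VR}
\end{equation}
The adjoint equation is $\epsilon\dot Q=\gamma X^2Q^*+[i\epsilon w+\bar\gamma(2XX^*-1)]Q$. With the normalization $\vq\cdot\ve=1$ it gives
\begin{equation}
Q^*=V^2[(1+R_u)Q-\psi_V],\qquad
\epsilon\dot Q=(2+i\epsilon w+2\bar\gamma R/u+\gamma R_u)Q-\gamma\psi_V, \label{Q}
\end{equation}
where $R_u$ and $\psi_V$ are derivatives along the orbit.

The function $X^0$ has a pole at complex $\psi$, and near it $u$ is of order one. Put $\tau=t/\epsilon$ and $\eta=iKQ/\Omega$, and let $\epsilon\to0$. The result is a system with no parameters,
\begin{equation}
u'=R,\qquad R'=1-2R-R^2/u,\qquad R\eta'=(1+R^2/u)\eta-1. \label{inner}
\end{equation}
We shall see that it has one solution with $R-\frac12$ and $\eta-1$ of order $1/u$ in a half-plane $\im u\ge C$. Let $\xi=1/u$. For $\kappa>0$ define
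\[
\hat g(\kappa)=\frac1{2\pi i\kappa}\int g'(\tau)e^{-i\kappa\tau}d\tau,\qquad \Phi(\kappa)=\hat\xi(\kappa)\,\overline{\hat\eta(\kappa)},
\]
integrating along a horizontal line with $\im\tau$ large. A change in the origin of $\tau$ only multiplies $\Phi(\kappa)$ by a positive number. Set $\Phi(0)=-1$.

\begin{lemma}\label{four}
Let $N=\infty$ and $\epsilon\to0$. For fixed $m\ge2$,
\begin{equation}
(Q_m,\,Q^*_m)=\frac{\epsilon(-\rho)^m}{4K(m^2-1)}\,\big(2m\Omega(m\Omega+w)+K^2,\;-K^2\big)+O(\epsilon^2). \label{low}
\end{equation}
If instead $m\to\infty$ and $\epsilon m\Omega\to\kappa\in[0,\infty)$, then $X_m=O(\rho^m)$, $X^*_m=o(\rho^m)$, both $Q_m$ and $Q_m^*$ are $O(\epsilon\rho^m)$, and
\begin{equation}
X_m\overline{Q_m}=\epsilon\,\Omega^3K^{-2}\rho^{2m}e^{O(\epsilon m)}\,[\Phi(\kappa)+o(1)], \label{high}
\end{equation}
where the factor $e^{O(\epsilon m)}$ is real and positive.
\end{lemma}

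\pf We first continue the orbit to within $O(\epsilon)$ of the pole. Define $\tilde\rho=\rho+O(\epsilon)$ by $w=K(1+\tilde\rho^2)/(2\tilde\rho)$, and let $\tilde\Omega=(w^2-K^2)^{1/2}$. Parametrize the orbit by $\phi$, where $V=(1+\tilde\rho e^{i\phi})/(e^{i\phi}+\tilde\rho)$. This function has a simple zero at $\phi_*=\pi+i\log\tilde\rho$. Let $d$ be the distance from $\phi$ to $\phi_*+2\pi\mathbb Z$, and let $\Sigma$ be the strip $\log\tilde\rho+M\epsilon\le\im\phi\le\sigma$, with $M$ a large constant. On $\Sigma$, $|V|$ is comparable to $d$ and $|V_\phi|$ to one.

Put $D=R-(1-V^2)/2$. Then~(\ref{VR}) gives $\dot\phi=\tilde\Omega+iK(D+i\epsilon\delta R)/V_\phi$ and
\[
(2+\epsilon\tilde\Omega\partial_\phi)D=\epsilon\tilde\Omega VV_\phi+2(1-\tilde\Omega/\dot\phi)D-(\tilde\Omega/\dot\phi)(i\epsilon wR+\bar\gamma R^2/u).
\]
The right side is $O(|D|^2+\epsilon/d)$, and its derivative in $D$ is $O(|D|+\epsilon/d)$. The operators $(2\pm\epsilon\tilde\Omega\partial_\phi)^{-1}$ average along horizontal lines with an exponential kernel of width $O(\epsilon)$. Since $d\ge\epsilon$, they are bounded in the norms $\sup d^{\,j}|\cdot|$, independently of $\epsilon$ and $M$. For large $M$, contraction gives a periodic analytic solution on $\Sigma$. Differentiating the equation gives $|\partial_\phi^jD|\le C\epsilon/d^{\,j+1}$ for $j\le2$.

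Likewise, by~(\ref{Q}), the function $B=Q-1/(2V_\phi)$ satisfies $(2-\epsilon\tilde\Omega\partial_\phi)B=O(\epsilon/d)B+O(\epsilon/d)$, which has a periodic analytic solution with $|\partial_\phi^jB|\le C\epsilon/d^{\,j+1}$ for $j\le1$. These solutions agree with the true $R$ and $Q$ on the real orbit, because each difference is periodic and solves $\epsilon\dot g=(\mp2+O(\epsilon))g$.

Substituting the bounds back into the equations we find, up to $O(\epsilon+\epsilon^2/d^2)$ and for $|\re(\phi-\phi_*)|\le\pi$,
\begin{equation}
\frac1u=\frac{2\epsilon\Omega}{\phi-\phi_*},\qquad D=-\frac1{8u},\qquad \psi_\phi=\frac{\Omega}{\dot\phi}=1+\frac1{4u},\qquad B=-\frac{\Omega}{4iKu}. \label{outer}
\end{equation}
Integrating vertically from the real axis gives $\psi=\phi+\frac12\epsilon\Omega\log(\phi-\phi_*)+O(\epsilon)$. In particular $\im(\psi-\phi)=O(\epsilon)$ on $\Sigma$.

Now fix $m\ge2$. Near the real axis, up to $\epsilon$ times polynomials in $V$ and analytic terms $O(\epsilon^2)$, Eqs.~(\ref{VR}) and~(\ref{Q}) give
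\[
\dot V=-iwV+\frac{iK}2(1+V^2)+\frac{\epsilon K^2}{8V},\qquad
\frac Q{\psi_V}=\frac12-\frac{iK\epsilon}{4V},\qquad \frac{Q^*}{\psi_V}=-\frac{V^2}2 .
\]
Let $I_n$ be the $m$th Fourier coefficient of $V^n\psi_V$. At $\epsilon=0$ we have $V=1/X^0$ and $\psi_V=2Q^0$. So $I_n=O(\epsilon)$ for $n\ge0$, and the omitted polynomials contribute only $O(\epsilon^2)$. Also $I_{-1}=i(1-\rho^2)^2(-\rho)^{m-2}+O(\epsilon)$. Differentiating $V^n\psi_V=\Omega V^n/\dot V$ in time gives
\[
[m\Omega+(n-1)w]I_n=\frac K2[nI_{n-1}+(n-2)I_{n+1}]-\frac{i\epsilon K^2}8(n+1)I_{n-2},
\]
with error $O(\epsilon^2)$ for $n=0,1,2$ and $O(\epsilon)$ for $n=-1$. The last case gives $I_{-2}=2(2w-m\Omega)I_{-1}/K+O(\epsilon)$. Put $I=-i\epsilon K^2I_{-1}/4=\epsilon\Omega^2(-\rho)^m+O(\epsilon^2)$. The other three equations are nonsingular for $m\ge2$, and up to $O(\epsilon^2)$ their solution is
\[
I_1=\frac{(m\Omega+w)I}{2\Omega^2(m^2-1)},\qquad I_2=\frac{KI}{2\Omega^2(m^2-1)},\qquad I_0=I_2+\frac2K(m\Omega I_1-I).
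\]
To the same accuracy $Q_m=I_0/2+I/K$ and $Q^*_m=-I_2/2$, which is~(\ref{low}).

Finally let $m\to\infty$ with $\epsilon m$ bounded. We use $g_m=(2\pi im)^{-1}\int g_\phi e^{-im\psi}d\phi$ over one period of the line $\im(\phi-\phi_*)=M'/m$, with $M'$ a constant large enough that the line lies in $\Sigma$. On it $|e^{-im\psi}|\le C\rho^m$. As $X^*_\phi$ is bounded, $X_m^*=O(\rho^m/m)$. From $(\partial_\psi\mp i)e^{\pm i\phi}=O(\epsilon/d)$ we get
\[
(e^{\pm i\phi})_m=O(\epsilon\rho^mm^{-1}\log m).
\]
Both $1/V_\phi$ and $V^2/V_\phi$ are combinations of $1$ and $e^{\pm i\phi}$, and $Q^*=-V^2/(2V_\phi)+O(\epsilon)$. Hence $Q_m^*=O(\epsilon\rho^m)$ and $Q_m=B_m+o(\epsilon\rho^m)$. Since $|X_\phi|+|B_\phi|/\epsilon\le C/d^2$, we obtain the bounds on $X_m$ and $Q_m$. The same estimate lets us use dominated convergence in the variable $z=m(\phi-\phi_*)$.

If $\kappa=0$, set $\psi_*=\phi_*-\frac12\epsilon\Omega\log m$. By~(\ref{outer}), locally uniformly in $z$,
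\[
m(\psi-\psi_*)\to z,\qquad X\sim2\Omega m/(iKz),\qquad B\sim-\epsilon\Omega X/4 .
\]
Taking residues, $X_m\sim-(2\Omega/K)e^{-im\psi_*}$ and $Q_m\sim-\epsilon\Omega X_m/4$, which is~(\ref{high}).

If $\kappa>0$, then $u\to z/(2\kappa)$. By Montel's theorem $R$ and $iKQ/\Omega$, as functions of $u$, converge along subsequences to a solution of~(\ref{inner}) with $R-\frac12$ and $\eta-1$ of order $1/u$ in an upper half-plane. The contractions above, written in the variable $u$, show that this solution is unique. Moreover $(\psi-\psi_*)/(\epsilon\Omega)\to\tau(u)=\int du/R$ for suitable constants $\psi_*$ with $\im\psi_*=\log\rho+O(\epsilon)$. Therefore
\[
X_m=\frac{\Omega}{iK}e^{-im\psi_*}[\hat\xi(\kappa)+o(1)],\qquad Q_m=\frac{\epsilon\Omega^2}{iK}e^{-im\psi_*}[\hat\eta(\kappa)+o(1)],
\]
and~(\ref{high}) follows. \epf

For large $m$ the sign of $\re\lambda_m$ will be that of $\re[e^{i\beta}\Phi(\kappa)]$, which is negative at $\kappa=0$. The next lemma is the source of the instability.

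\begin{lemma}\label{flip}
If $0\le\beta<\pi/10$, then $\re[e^{i\beta}\Phi(\kappa)]>0$ for all sufficiently large $\kappa$.
\end{lemma}

\pf We find the singularity that controls the transforms, and then estimate a phase there.

The contraction for $R-\frac12$ uses $(4+\partial_u)^{-1}$, integrated from $\re u=-\infty$. It therefore works on the union of the half-planes $\im u\ge C$ and $\re u\le-C$. It gives $R=\frac12-1/(8u)+O(u^{-2})$, real for real $u$. Take $\tau=2u+\frac12\log(-u)+O(1/u)$. Then $u$ and $R$ are analytic in $\tau$ for $\re\tau$ large and negative, real on the real axis there, and $u_i\to\frac12\im\tau$ as $\re\tau\to-\infty$. Along horizontal lines,
\[
u_i'=R_i,\qquad R_i'=-\Big[2+\frac{2R_ru_r+R_iu_i}{|u|^2}\Big]R_i+\frac{R_r^2u_i}{|u|^2}.
\]
If $\im\tau>0$, integration from $-\infty$ shows that initially $u_i>0$ and $R_i>0$. These inequalities persist, and $u_i$ increases. With $v=uR$ the system reads
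\begin{equation}
u'=v/u,\qquad v'=u-2v, \label{uv}
\end{equation}
and it cannot blow up while $|u|$ is bounded below. So $u$ and $R$ are analytic and nonzero throughout $\im\tau>0$.

On the real axis $v(\tau)=\int_0^\infty e^{-2t}u(\tau-t)dt$. While $u<0$ we have $v<0$, so $u$ increases, $v\le u/2$ and $u'\ge\frac12$. Thus $u$ reaches zero at a finite time, which we take as $\tau=0$, and $v(0)=-v_0<0$. For $\tau<0$ we have $v'\ge0$, so $u^2\ge2v_0|\tau|$. Then $v_0\ge\int_0^\infty e^{-2t}(2v_0t)^{1/2}dt=(\pi v_0)^{1/2}/4$, that is,
\begin{equation}
v_0\ge\pi/16. \label{v0}
\end{equation}
With $u$ as independent variable, (\ref{uv}) is regular at $u=0$. Hence $u$ and $v$ are analytic in $\tau^{1/2}$ near zero, and $u\sim i(2v_0\tau)^{1/2}$. So $u_i,R_i>0$ for small $\tau>0$, and then for all $\tau>0$.

By continuity and the same invariance, $u_i,R_i>0$ on a quadrant $\re\tau\ge1$, $\im\tau\ge-c$. We know that $R=\frac12+O(1/\tau)$ on high horizontal lines. Harnack's inequality and the gradient estimate for the positive harmonic function $R_i$ extend this down to $\im\tau=-c/2$ as $\re\tau\to+\infty$. Thus $u\sim\tau/2$ there.

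The function $P=\eta/u$ satisfies
\begin{equation}
RP'=P-1/u,\qquad\text{and hence}\qquad P''-2P'=P/u. \label{P}
\end{equation}
It is the solution of the first equation that is bounded as $\re\tau\to+\infty$. Integrating backwards continues it to $\im\tau>0$ and across the real axis away from zero, with $P=1/u+O(\tau^{-2})$ at both ends of horizontal strips. Near zero it is analytic in $u$, since $dP/du=u(uP-1)/v^2$.

We may therefore move the contours for $\hat\xi$ and $\hat\eta$ to the real axis, indented above zero. By Cauchy's estimates all derivatives of $\xi$ and $\eta$ are integrable at infinity. A smooth cutoff and integration by parts then show that only $\tau=0$ contributes to the expansions for large $\kappa$. There $\xi$ is asymptotic to a nonzero multiple of $\tau^{-1/2}$, and $\eta=u^2P\xi=-2v_0P(0)\tau\xi+O(\tau)$. A term $\tau^{-1/2}$ contributes $e^{-i\pi/4}(\pi\kappa)^{-1/2}$, and a term $\tau^{1/2}$ contributes $-i/(2\kappa)$ times as much. Thus $\hat\xi\ne0$ for large $\kappa$, and
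\begin{equation}
\kappa\,\Phi(\kappa)/|\hat\xi(\kappa)|^2\to-iv_0\overline{P(0)}. \label{lim}
\end{equation}

It remains to bound the phase of $P(0)$, so from now on $\tau>0$. We have $v=-v_0e^{-2\tau}+\int_0^\tau e^{-2(\tau-t)}u(t)dt$, and $u_i$ increases, so $0<v_i\le u_i/2$. From $u_ru_i=\int_0^\tau v_i$ we get $0<u_r\le\tau/2$. From $v_i=u_rR_i+u_iR_r$ we get $R_r\le\frac12$. The same formulas give $u_r\sim4\tau^2/15$ as $\tau\to0$, so $R_r>0$ initially. It stays positive, since $R_r'=1+R_i^2u_r/|u|^2$ wherever $R_r=0$. Thus $u$ and $u'$ lie in the first quadrant, and $|u|$ increases.

Furthermore $v_r\le-v_0e^{-2\tau}+\tau^2/4$. With~(\ref{v0}) this gives
\begin{equation}
|u|^2\ge-\re u^2\ge v_0(1-e^{-2\tau})-\tau^3/6\ge0.16\,(1-e^{-2\tau}),\qquad 0\le\tau\le\tfrac12, \label{ulow}
\end{equation}
because $\tau^3/6\le0.034\,(1-e^{-2\tau})$ on this interval.

By the second equation of~(\ref{P}), for $\tau\ge0$,
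\begin{equation}
-e^{-2\tau}\bar PP'=\int_\tau^\infty e^{-2t}\big(|P'|^2+|P|^2/u\big)dt. \label{energy}
\end{equation}
So $P\ne0$, and $S=-P'/P=|S|e^{-i\zeta}$ with $0<\zeta<\pi/2$. It satisfies $S'=S^2+2S-1/u$, whence $|S|'\ge2|S|-1/|u|$ and $|S(\tau)|\le\int_0^\infty e^{-2t}|u(\tau+t)|^{-1}dt$. The monotonicity of $|u|$ and~(\ref{ulow}) now give
\[
|u||S|\le\frac12,\qquad |S|\le\frac1{0.4}\left[(1-e^{-1})^{1/2}+\frac{e^{-1}}{2(1-e^{-1})^{1/2}}\right]<3 .
\]

Let $\vartheta=\arg u\in(0,\pi/2)$. We claim that $\zeta>\vartheta/5$ for all $\tau>0$. As $\tau\to\infty$, Eq.~(\ref{energy}) and the monotonicity of $u_i$ give $-S_i\ge(1-o(1))u_i/(2|u|^2)$. So $\sin\zeta\ge(1-o(1))\sin\vartheta$, and the claim holds for large $\tau$. The angles obey
\[
\zeta'=|S|\sin\zeta-\frac{\sin(\vartheta-\zeta)}{|u||S|},\qquad \vartheta'=\frac{R_i\cos\vartheta-R_r\sin\vartheta}{|u|}\ge-\frac{\sin\vartheta}{2|u|}.
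\]
Use $\sin(4\vartheta/5)\ge\frac45\sin\vartheta$ and $\sin(\vartheta/5)\le\frac\pi{10}\sin\vartheta$. At any point where $\zeta=\vartheta/5$,
\[
-|u||S|\,(\zeta-\vartheta/5)'\ge\frac{\sin\vartheta}5\Big[4-\Big(\frac\pi4+\frac12\Big)|S|\Big]>0 .
\]
There can thus be no largest such point, which proves the claim. As $\tau\to0$, $\vartheta\to\pi/2$, so $\pi/10\le\zeta(0)<\pi/2$.

Finally $P'=(uP-1)/v$ gives $P'(0)=1/v_0$, so $v_0P(0)=-1/S(0)$. The limit in~(\ref{lim}) is therefore $ie^{-i\zeta(0)}/|S(0)|$. After multiplication by $e^{i\beta}$ its real part is $\sin(\zeta(0)-\beta)/|S(0)|>0$. \epf

We can now prove parts (b) and (c). Take any sequence with $\epsilon\to0$, $N\to\infty$, $2\le m\le N/2$ and $\epsilon m\Omega\to\kappa<\infty$. In~(\ref{shift}), the coefficients whose index has modulus at least $2N/3$ add up to $O(\epsilon\rho^{3N/5})$ for $\vq$ and $O(\rho^{3N/5})$ for $\ve$, by Lemma~\ref{exist}. The only other indices have modulus $m$ or, when $N<3m$, modulus $N-m<2m$. For these, Lemma~\ref{exist} lets us substitute the $N=\infty$ values, which are $O(\epsilon\rho^m)$ and $O(m\rho^m)$ by Lemma~\ref{four}. Since $m\le N/2$, these steps and the omission of $\ell$ change~(\ref{shift}) by $o(\epsilon m\rho^{2m})$.

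Passing to a subsequence, we may assume that $m$ is fixed or tends to infinity. If it is fixed, then $\ve_m\to(\rho J,0)$ with $\rho J=im(1-\rho^2)(-\rho)^{m-1}$, and $\vq_{-m}=(\overline{Q_m},\overline{Q^*_m})$. Eqs.~(\ref{low}) and~(\ref{resp}) give $\lambda_m-im\Omega=\epsilon\Lambda_m+o(\epsilon)$. If $m\to\infty$, only the terms $n=n'$ matter. The term $n=0$ is $\mu e^{i\beta}mX_m\overline{Q_m}+o(\epsilon m\rho^{2m})$, which equals
\begin{equation}
\epsilon\mu\Omega_0^3K^{-2}m\rho^{2m}e^{O(\epsilon m)}\,[e^{i\beta}\Phi(\kappa)+o(1)]. \label{final}
\end{equation}
The term $n=-N$, when present, is the conjugate of the same expression for the index $N-m$.

When $\kappa=0$, Eq.~(\ref{final}) is $\epsilon\Lambda_m(1+o(1))$ by Lemma~\ref{sign}. Hence $\lambda_m-im\Omega$ is given by~(\ref{main}) along every sequence with $N\to\infty$ and $\epsilon m\to0$. The exponents with $m>N/2$ follow by conjugation. By Lemma~\ref{sign} there are then $N_0$ and $c_1$ such that $\re\lambda_m<0$ whenever $N\ge N_0$ and $\epsilon m\le c_1$. If $\epsilon N\le c_1$ this covers every $m$. By Lemma~\ref{loc}, all Floquet multipliers except the two due to symmetry then lie inside the unit circle, which proves (b).

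For (c), use Lemmas~\ref{sign} and~\ref{flip} to fix $\kappa$ with $\re[e^{i\beta}\Phi(\kappa)]>0$. Let $m$ be the integer part of $\kappa/(\epsilon\Omega_0)$, and let $c_2=3\kappa/\Omega_0$. If $\epsilon N\ge c_2$ then $N\ge3m$, so~(\ref{final}) is the only leading term. It gives $\re\lambda_m\ge e^{-c_3/\epsilon}$ for small $\epsilon$. Conversely, any growing mode has $m>c_1/\epsilon$, and then~(\ref{shift}) gives $\re\lambda_m\le|\ell|+Ce^{-2\sigma m}\le e^{-c_4/\epsilon}$. This completes the proof of Theorem 1. The same argument gives a growing solution of~(\ref{eig}) when $N=\infty$.

A published computation offers a formal check on Eq.~(\ref{Lam}), which plays no part in the proof. At first order in $\epsilon$, the constants of motion are destroyed by a second harmonic $-\frac\epsilon4\im(H^2e^{-2i\theta})$ in the phase equation (compare~\cite{lp19}). Phase oscillators with a small inertia $\mathcal I$ acquire the same term with $\epsilon=-2\mathcal I$. For $\mu=0.6$, $\nu=0.4$ and $\beta\to0$, this predicts a growth rate $-2\mathcal I\Lambda_2\approx0.051\,\mathcal I$. Laing~\cite{lai19} reports about $0.048\,\mathcal I$ at $\beta=0.02$.

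In summary, amplitude variations do make the stationary chimera attracting, as observed in~\cite{lai10,lk21}, but only up to a population size of order $1/\epsilon$. The limits $\epsilon\to0$ and $N\to\infty$ therefore do not commute. The instability is consistent with the earlier numerical work. Its growth rate is smaller than any power of $\epsilon$, whereas the low modes decay at rates of order $\epsilon$, so a simulation of ordinary length would show only the decay.

Several questions remain. Our constants are not explicit, so we cannot say on which side a particular pair $(\epsilon,N)$ falls. We have not treated $N<N_0$, the range $c_1<\epsilon N<c_2$, or the bifurcations found at larger $\epsilon$ in~\cite{lai10}. Eq.~(\ref{final}) suggests that stability is first lost near $N=2\kappa_c/(\epsilon\Omega_0)$, where $\kappa_c$ is the first zero of $\re[e^{i\beta}\Phi(\kappa)]$, and this could be tested by solving~(\ref{inner}) numerically. It is also open where the instability leads. It may only produce a nearby chimera whose incoherent population is finely clustered.

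\end{document}
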